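\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Der}{Der}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{Point sets with the maximum number of nuclei\\ and free line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Blokhuis, a set of $q+k$ points in $\PG(2,q)$ which misses some line has at most $k(q-1)$ generalized nuclei. We characterize the case of equality when $q$ is prime and $k\ge 3$, and for every $q$ when $k\ge 2\sqrt q$. The lines missing such a set are either concurrent or the tangents of a conic, and in both cases the dual line arrangement is free. The proof compares the Frobenius derivation with a logarithmic derivation of least degree by means of Chern classes. For a prime $p$ and $k\le p/4$, the same method replaces the bound $k(p-1)$ by $2k^2+9p$ for all sets without $p$ collinear points. This is best possible up to a constant factor.
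\end{abstract}

\section{Introduction}

Let $q$ be a prime power, and let $B$ be a set of $q+k$ points in the projective plane $\PG(2,q)$, where $k\ge1$. A line is \textbf{external} to $B$ if it is disjoint from $B$, and $B$ is a \textbf{blocking set} if it has no external line. A point $P\notin B$ is a (generalized) \textbf{nucleus} of $B$ if every line through $P$ meets $B$. We write $N(B)$ for the set of nuclei. The basic result on nuclei is the following. The case $k=1$ is due to Blokhuis and Wilbrink \cite{BW}.

\begin{theorem}[Blokhuis, \cite{B}]\label{blokhuis}
If $B$ has an external line, then $|N(B)|\le k(q-1)$.
\end{theorem}

This contains, for example, the theorem of Jamison \cite{J} and Brouwer--Schrijver \cite{BS} that at least $2q-1$ points are needed to block all lines of the affine plane. We call $B$ \textbf{extremal} if it has an external line and $|N(B)|=k(q-1)$. The problem of describing the extremal sets has been studied for $k=1$, see \cite{BW} and \cite{BM}. We know of no earlier description for general $k$. To give one, we need two definitions.

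\begin{define}\label{types}
We say that $B$ is of \textbf{pencil type} if $k\le q-1$, and $B$ has exactly $q-k$ external lines, all through one point. We say that $B$ is of \textbf{conic type} if $q$ is odd, $k=(q-3)/2$, and the external lines of $B$ are exactly the $q+1$ tangents of a non-singular conic.
\end{define}

Thus a set of pencil type is a blocking set with one point removed, where the number of tangents at that point attains the lower bound of Blokhuis and Brouwer \cite{BB}.

The second definition is algebraic. By duality, $B$ is an arrangement $\A$ of $q+k$ lines defined over $\F_q$. Fix a defining linear form $\alpha_H$ over $\F_q$ for each $H\in\A$, and let $S=\overline{\F}_q[x_1,x_2,x_3]$. The \textbf{module of logarithmic derivations} is
$$
D(\A):=\{\theta\in\Der S\mid \theta(\alpha_H)\in S\alpha_H\ \text{for all } H\in\A\},
$$
graded by the degree of the coefficients. The arrangement is \textbf{free} with \textbf{exponents} $(d_1,d_2,d_3)$ if this module has a homogeneous basis of these degrees. Our main result is as follows.

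\begin{theorem}\label{main}
Let $B\subset\PG(2,q)$ have $q+k$ points, with $k\ge3$. Assume that $q$ is prime, or that $k\ge2\sqrt q$. Then $B$ is extremal if and only if it is of pencil type or of conic type. In these cases $\A$ is free, with exponents $(1,k,q-1)$ and $(1,(q-1)/2,q-2)$ respectively.
\end{theorem}

Both types occur, see \S5. For small $k$ in planes of prime order, the description is completely explicit.

\begin{cor}\label{explicit}
Let $q=p$ be prime, $3\le k<p/2$ and $k\ne(p-3)/2$. Then $B$ is extremal if and only if there are a line $\ell$ and a point $P\in\ell$ such that $B$ consists of $\ell\setminus\{P\}$ and $k$ points off $\ell$, no two of which are collinear with $P$.
\end{cor}

For sets without $p$ collinear points, the order of magnitude in Theorem \ref{blokhuis} can be lowered.

\begin{theorem}\label{gap}
Let $q=p$ be prime and $1\le k\le p/4$. If $B$ has an external line and does not contain $p$ collinear points, then
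$$
|N(B)|\le 2k^2+9p.
$$
For every such $p$ and $k$, there is a set $B$ satisfying these hypotheses with $|N(B)|\ge\max\{k(k+1),(p-1)/2\}$.
\end{theorem}

\begin{rem}
Theorem \ref{main} does not cover $k\le2$, nor $k<2\sqrt q$ when $q$ is not prime. We also do not decide for which $q$ a set of conic type exists. That is the question of covering the complement of a conic by $3(q-1)/2$ lines, considered by Blokhuis, Brouwer and Sz\H onyi \cite{BBS}.
\end{rem}

The derivation $\sum x_i^q\partial_{x_i}$ was used to study freeness over finite fields by Ziegler \cite{Z} and Yoshinaga \cite{Y}, and recently by Tsujie \cite{T}. Here we use that its zeros, as a section of the logarithmic bundle, are the points dual to the external lines of $B$. If there are many nuclei, then there are few such zeros, and a Chern class computation gives a derivation of small degree. The closest earlier result to this part of the argument is the stability theorem of Sz\H onyi and Weiner \cite{SW}, by which a small set with few external lines in a plane of prime order has many collinear points.

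In \S2 we pass to the dual plane and collect the counting lemmas. In \S3 we prove Theorem \ref{main} and Corollary \ref{explicit}. Theorem \ref{gap} is proved in \S4. In \S5 we give examples, and show how reflection arrangements produce sets of conic type.

\section{Preliminaries}

From now on we work in the dual plane $\PP^2$ over $\overline{\F}_q$. A point or line is \textbf{rational} if it is defined over $\F_q$. We refer to \cite{OT} for generalities on arrangements.

\begin{define}
Let $\A$ be an arrangement of $n=q+k$ rational lines, and put $Q:=\prod_{H\in\A}\alpha_H$. Let $Z$ be the set of rational points on no line of $\A$, and let $\C$ be the set of rational lines disjoint from $Z$. Put
$$
z:=|Z|,\qquad c:=|\C|,\qquad u:=q-1-k.
$$
\end{define}

The set $Z$ is dual to the set of external lines, and $\C$ is dual to $B\cup N(B)$. So $|N(B)|=c-n$, and
\begin{equation}\label{extremal}
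B \text{ is extremal}\iff Z\ne\emptyset\ \text{ and }\ c=(k+1)q .
\end{equation}

We start with three direct counts.

\begin{lemma}\label{lines}
\begin{itemize}
\item[(1)] If a rational line $\ell$ contains $i\ge1$ points of $Z$, then $c\le(q+1-i)q$. Equality holds if $Z\subset\ell$.
\item[(2)] Let $\ell_1\ne\ell_2$ be rational lines meeting $Z$. If each has at most $r$ rational points outside $Z\cup(\ell_1\cap\ell_2)$, then $c\le r^2+q-1$.
\item[(3)] If no three points of $Z$ are collinear, then
$$
c=\varphi(z):=q^2+q+1-z(q+1)+\binom z2 .
$$
The function $\varphi$ is strictly decreasing on $\{0,1,\ldots,q+1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), a line of $\C$ meets $\ell$ in one of $q+1-i$ points, each of which is on $q$ further rational lines. For (2), at most $q-1$ lines of $\C$ pass through $\ell_1\cap\ell_2$, and any other line is determined by its intersections with $\ell_1$ and $\ell_2$. The formula in (3) is inclusion-exclusion, and $\varphi(i)-\varphi(i+1)=q+1-i$.
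\end{proof}

The next inequality is the standard bound for a set of points and a set of lines with no incidences, see \cite{H}.

\begin{lemma}\label{variance}
We have $(z+q)(c+q)\le q(q+1)^2$.
\end{lemma}

\begin{proof}
Let $M(P)$ be the number of lines of $\C$ through a rational point $P$. Then $\sum M(P)=c(q+1)$ and $\sum M(P)^2=c(c+q)$, and $M$ vanishes on $Z$. The Cauchy--Schwarz inequality gives
$$
q^2+q+1-z\ge \frac{c(q+1)^2}{c+q},
$$
which is equivalent to the assertion.
\end{proof}

When $\A$ has a large pencil, the same count can be made on each line of the pencil.

\begin{lemma}\label{pencilcount}
Let $O$ be a rational point on exactly $q+1-\rho$ lines of $\A$, where $2\le\rho\le q$. Let $t:=k+\rho-1$ be the number of the other lines of $\A$, and let $c'$ be the number of lines of $\C$ not through $O$. Then
$$
c'\le t^2\qquad\text{and}\qquad \frac{\rho}{t}-\frac{\rho-1}{q}\le\frac q{c'} .
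$$
\end{lemma}

\begin{proof}
Note that $c'\ge t>0$. For a rational point $P\ne O$, let $M'(P)$ be the number of these $c'$ lines through $P$. On each rational line through $O$, the values of $M'$ add up to $c'$. The support of $M'$ on such a line has at most $q$ points. It has at most $t$ points if the line is one of the $\rho$ lines not in $\A$. Considering two of these $\rho$ lines gives $c'\le t^2$. Applying the Cauchy--Schwarz inequality on each line through $O$ gives
$$
c'^2\left(\frac\rho t+\frac{q+1-\rho}{q}\right)\le\sum_P M'(P)^2=c'(c'+q),
$$
which is the second inequality.
\end{proof}

The set $Z$ has the following Cayley--Bacharach property. The proof is the usual Chevalley--Warning summation; compare \cite{BS} and \cite{BBS}.

\begin{lemma}\label{CB}
Let $u\ge1$. A form of degree at most $u-1$ which vanishes at all points of $Z$ but one also vanishes at the remaining point.
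\end{lemma}

\begin{proof}
Let $f$ be such a form. After multiplying by a power of a linear form which is non-zero at the remaining point, we may assume that $\deg f=u-1$. Then $Qf$ has degree $2(q-1)$. It therefore has a well-defined value at each rational point of $\PP^2$. Its sum over $\F_q^3$ is zero, because its degree is less than $3(q-1)$. Hence $\sum_{P\in Z}(Qf)(P)=0$, and $Q$ does not vanish at any point of $Z$.
\end{proof}

For non-prime $q$ we use the Weil bound for singular curves.

\begin{theorem}[Aubry--Perret, \cite{AP}]\label{weil}
An absolutely irreducible plane curve of degree $e$ over $\F_q$ has at most $q+1+(e-1)(e-2)\sqrt q$ rational points.
\end{theorem}

It remains to recall the logarithmic bundle. The \textbf{Euler derivation} and the \textbf{Frobenius derivation} are
$$
\theta_E:=\sum_i x_i\partial_{x_i},\qquad \theta_F:=\sum_i x_i^q\partial_{x_i}.
$$
Both belong to $D(\A)$, since $\theta_F(\alpha)=\alpha^q$ for every linear form $\alpha$ over $\F_q$. For $H\in\A$ we have
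$$
D(\A)=S\theta_E\oplus D_H(\A),\qquad D_H(\A):=\{\theta\in D(\A)\mid\theta(\alpha_H)=0\}.
$$
So $D(\A)/S\theta_E$ is reflexive of rank two. Its sheafification $\E$ is a vector bundle on $\PP^2$, and $H^0(\E(j))=(D(\A)/S\theta_E)_j$ for all $j$. There is a natural inclusion $\E\subset T_{\PP^2}(-1)$, which is an isomorphism off the lines of $\A$.

For $\theta,\eta\in D(\A)$, the determinant of the coefficients of $\theta_E,\theta,\eta$ is divisible by $Q$. Put
$$
\theta\wedge\eta:=\det(\theta_E,\theta,\eta)/Q\in S .
$$
This defines a map $\bigwedge^2\E\to\OO(1-n)$. It is an isomorphism away from the finitely many intersection points of $\A$, and hence everywhere. Thus $c_1(\E)=1-n$. The next proposition computes $c_2$. It is a finite field form of the relation between Chern polynomials and characteristic polynomials in \cite{MS}.

\begin{prop}\label{frobenius}
The zero scheme of $\theta_F\in H^0(\E(q))$ is the reduced set $Z$. Consequently, for every integer $j$,
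$$
c_1(\E(q-j))=u+2-2j,\qquad c_2(\E(q-j))=z-j(u+2-j).
$$
\end{prop}

\begin{proof}
As a section of $T_{\PP^2}(q-1)$, the derivation $\theta_F$ is given in a standard affine chart by $(x^q-x)\partial_x+(y^q-y)\partial_y$. It has a simple zero at each rational point, and no other zero. So it is enough to show that the section of $\E(q)$ does not vanish at a rational point $P$ of a line $H\in\A$.

Choose a linear form $\xi$ over $\F_q$ with $\xi(P)\ne0$. The $S$-linear map
$$
\theta\longmapsto \frac{\theta(\alpha_H)}{\alpha_H}-\frac{\theta(\xi)}{\xi}
$$
kills $\theta_E$, so it defines a homomorphism $\E\to\OO(-1)$ near $P$. It sends $\theta_F$ to $\alpha_H^{q-1}-\xi^{q-1}$, which is non-zero at $P$. This proves the first assertion. Hence $c_2(\E(q))=z$, while $c_1(\E(q))=2q+1-n=u+2$. The formulas follow by twisting.
\end{proof}

\section{Proof of main results}

Let $d$ be the least integer with $H^0(\E(d))\ne0$, and put
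$$
a:=d-k,\qquad b:=q-1-d,\qquad\text{so that}\quad a+b=u .
$$
The following proposition is the key step.

\begin{prop}\label{key}
Assume that $Z\ne\emptyset$, $u\ge0$ and $4z\le(u+2)^2$. Then
\begin{itemize}
\item[(1)] $0\le a\le b$;
\item[(2)] $Z$ lies on a curve $\Gamma$ of degree $a+1$ defined over $\F_q$;
\item[(3)] $z\ge ab+u+1$, and if equality holds, then $\A$ is free with exponents $(1,k+a,q-1-a)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $j:=\lceil(u+2)/2\rceil$ and $\mathcal F:=\E(q-j)$. By Proposition \ref{frobenius}, $c_1(\mathcal F)\in\{0,-1\}$ and $c_2(\mathcal F)\le0$. The Riemann--Roch theorem gives
$$
\chi(\mathcal F)=2+c_1(\mathcal F)-c_2(\mathcal F)>0 .
$$
By Serre duality, $h^2(\mathcal F)=h^0(\mathcal F(-c_1(\mathcal F)-3))\le h^0(\mathcal F)$. Hence $H^0(\mathcal F)\ne0$, and $d\le q-j$. This shows that $d<q$ and $b\ge u/2\ge a$.

Take a non-zero $\theta\in H^0(\E(d))$. We may take it defined over $\F_q$, since $D(\A)$ is given by linear conditions over $\F_q$. By the minimality of $d$, its zero scheme is finite. Put $\Gamma:=\theta\wedge\theta_F$. If $\Gamma=0$, then $\theta_F=f\theta$ for a homogeneous rational function $f$. Neither section vanishes along a curve, so $f$ is a constant, which contradicts $d<q$. Hence $\Gamma$ is a non-zero form of degree $1+d+q-n=a+1$. It vanishes on $Z$ by Proposition \ref{frobenius}. As $Z\neq\emptyset$, we get $a\ge0$. This proves (1) and (2).

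The length of the zero scheme of $\theta$ is
$$
c_2(\E(d))=z-(a+1)(b+1)=z-(ab+u+1),
$$
so this number is non-negative. If it is zero, then $\E$ is an extension of $\OO(d+1-n)$ by $\OO(-d)$. Such an extension splits on $\PP^2$. Hence $\A$ is free with exponents $(1,d,n-1-d)=(1,k+a,q-1-a)$.
\end{proof}

In a plane of prime order, a derivation of very small degree must come from a pencil. We prove this with the inflection curve, which gives the classical bound for the number of invariant lines of a polynomial vector field, see \cite{AGL}.

\begin{prop}\label{pencil}
Let $q=p$ be prime, $k\le p$ and $n>3d$. Then some point lies on at least $n-d$ lines of $\A$.
\end{prop}

\begin{proof}
Note that $d<p$. Take $H\in\A$ as the line at infinity. A non-zero element of $D_H(\A)_d$ is a polynomial vector field of degree at most $d$ on the affine plane, tangent to the other $n-1$ lines. Write it as $g\eta$, where
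$$
\eta=f_1\partial_x+f_2\partial_y
$$
and $f_1,f_2$ are coprime. Put $e:=\max\{\deg f_1,\deg f_2\}\le d-\deg g$. The lines of $\A\setminus\{H\}$ whose equations do not divide $g$ are invariant under $\eta$. There are at least $n-1-\deg g>3e-1$ of them.

The polynomial $I:=f_1\eta(f_2)-f_2\eta(f_1)$ has degree at most $3e-1$. Under an affine change of coordinates it changes only by a non-zero scalar. If the line $y=0$ is invariant, then $y$ divides $f_2$ and $\eta(f_2)$, and hence $I$. So $I$ vanishes on every invariant line, and therefore $I=0$.

Let $P$ be a point with $\eta(P)\ne0$. Choose affine coordinates with origin $P$ such that $f_1(P)\ne0$ and $f_2(P)=0$, and put $f:=f_2/f_1$. The equation $I=0$ reads $f_x+ff_y=0$. So $\psi(x):=f(x,0)$ satisfies
$$
\psi'(x)=-f_y(x,0)\,\psi(x),\qquad \psi(0)=0 .
$$
If $\psi\ne0$, it follows that the order of $\psi$ at $0$ is a positive multiple of $p$. But this order is at most $\deg f_2<p$. Hence $\psi=0$, and the line $y=0$ is invariant.

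Thus $\eta$ has infinitely many invariant lines. Two of them can meet only at infinity or at one of the finitely many zeros of $\eta$. By intersecting with one fixed invariant line, we find a point $O\in\PP^2$ on infinitely many of them. The determinant of $\eta$ and the radial (or constant) vector field directed towards $O$ vanishes on these lines, so it is zero. Hence every invariant line passes through $O$.

If $O\notin H$, then $\eta(O)=0$, so $e\ge1$ and $\deg g\le d-1$. Then $O$ lies on at least $n-1-\deg g\ge n-d$ lines of $\A$. If $O\in H$, then $O$ lies on $H$ and on at least $n-1-d$ further lines of $\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $B$ is of pencil type, then $Z$ consists of $q-k$ collinear points, and $c=(k+1)q$ by Lemma \ref{lines} (1). If $B$ is of conic type, then $Z$ is the set of rational points of a non-singular conic, and $c=q(q-1)/2=(k+1)q$ by Lemma \ref{lines} (3). So both types are extremal by \eqref{extremal}.

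Conversely, assume that $Z\ne\emptyset$ and $c=(k+1)q$. Lemma \ref{lines} (1) shows that $u\ge0$, and that
\begin{equation}\label{longline}
\text{every line contains at most } q-k=u+1 \text{ points of } Z .
\end{equation}
Since $q+1=u+k+2$, Lemma \ref{variance} gives
$$
z\le\frac{(q+1)^2}{k+2}-q=\frac{u^2}{k+2}+u+1\le\frac{(u+2)^2}{4}.
$$
So Proposition \ref{key} applies, and we obtain
\begin{equation}\label{ab}
(k+2)\,a(u-a)\le u^2 .
\end{equation}

If $Z$ is collinear, then $z=u+1=q-k$ by Lemma \ref{lines} (1), so $B$ is of pencil type. Proposition \ref{key} then shows that $a=0$, and that $\A$ is free with exponents $(1,k,q-1)$.

Assume from now on that $Z$ is not collinear. Then $a\ge1$, and $w:=u/a\ge2$. By \eqref{ab}, $w^2-(k+2)(w-1)\ge0$. This convex function of $w$ takes the negative value $2-k$ at both $w=2$ and $w=k$. Hence $w>k$, that is,
\begin{equation}\label{uka}
u\ge ka+1 .
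\end{equation}
We distinguish three cases.

\medskip\noindent
\emph{Case 1: $a=1$.} Then $\Gamma$ is a conic, $z\ge2u$, and $u\ge4$.

Suppose that $\Gamma$ is singular. As $Z$ is not collinear, $\Gamma$ is the union of two distinct rational lines $\ell_1,\ell_2$, and each contains a point of $Z$ which is not on the other. Let $\ell_1\setminus\ell_2$ contain $i\geq 1$ points of $Z$. The union of $\ell_2$ and $i-1$ suitable lines contains all points of $Z$ but one. So $i\ge u$ by Lemma \ref{CB}, and the same holds for $\ell_2\setminus\ell_1$. Now Lemma \ref{lines} (2), with $r=q-u=k+1$, gives
$$
c\le(k+1)^2+q-1=(k+1)q-k(u-1)<(k+1)q,
$$
a contradiction.

So $\Gamma$ is non-singular, and $2u\le z\le q+1$. By Lemma \ref{lines} (3),
$$
(k+1)q=\varphi(z)\le\varphi(2u)=(k+1)q-(u-1)(q+1-2u).
$$
Hence $2u=z=q+1$. Thus $q$ is odd, $k=(q-3)/2$, and $Z$ is the set of all rational points of $\Gamma$. So $B$ is of conic type. Moreover $z=ab+u+1$, so $\A$ is free with exponents $(1,(q-1)/2,q-2)$.

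\medskip\noindent
\emph{Case 2: $a\ge2$ and $q$ is prime.} We first show that $n>3d$. By \eqref{uka},
$$
n-3d=u+1-k-3a\ge(k-3)(a-1)-1 .
$$
The right hand side is positive unless $(k,a)=(4,2)$ or $k=3$.
\begin{itemize}
\item If $(k,a)=(4,2)$, then $n-3d=u-9$ and $u\ge9$. The value $u=9$ violates \eqref{ab}.
\item If $k=3$, then $n-3d=u-3a-2$ and $u\ge3a+1$. For $u=3a+1$, the inequality \eqref{ab} becomes $a^2-a-1\le0$, which is false. For $u=3a+2$, the number $q=3a+6$ is not prime.
\end{itemize}
So $n>3d$ in all cases.

By Proposition \ref{pencil}, there is a point $O$ on at least $n-d\geq 2$ lines of $\A$. It is rational. Let it lie on exactly $q+1-\rho$ lines of $\A$, and put $t:=k+\rho-1\le d$. The set $Z$ is contained in the other $\rho$ rational lines through $O$, so $\rho\ge2$. At most $q$ lines of $\C$ pass through $O$, so $c'\ge kq$ in Lemma \ref{pencilcount}. That lemma now gives
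$$
\frac{\rho-1}{q}\ge\frac\rho t-\frac1k=\frac{(\rho-1)(k-1)}{kt}.
$$
Hence $t\ge(k-1)q/k\ge2q/3$. This contradicts $t\le d<n/3<2q/3$.

\medskip\noindent
\emph{Case 3: $a\ge2$ and $k\ge2\sqrt q$.} By \eqref{uka}, we have $q>3k$ and $a<q/k$. Since $k^2\ge4q$, it follows that $k>12$, $a<\sqrt q/2$ and $a<k/4$. Therefore
\begin{equation}\label{bbig}
q+1-b=k+a+2<\frac{3k}{2}<\frac q2 .
\end{equation}
In particular $b>(q+1)/2$.

Consider an $\F_q$-irreducible component of $\Gamma$ of degree $e\ge2$. If it is absolutely irreducible, then by Theorem \ref{weil} and $e-1\le a<\sqrt q/2$, it has at most $e(q+1)/2$ rational points. Otherwise its rational points lie on two distinct conjugate components, so there are at most $e^2/4$ of them. In both cases the component contains fewer than $eb$ points of $Z$.

Next, at most one line contains $b$ or more points of $Z$. Indeed, if two lines did, then Lemma \ref{lines} (2) and \eqref{bbig} would give
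$$
c<\frac{9k^2}{4}+q<(k+1)q .
$$
Use \eqref{longline} for the exceptional line if it is a component of $\Gamma$, and add up over the components. Since $\deg\Gamma=a+1$ and $b\le u$, we get $z<ab+u+1$. This contradicts Proposition \ref{key} (3), and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
The sets described are of pencil type, so they are extremal. Conversely, an extremal set is of pencil type by Theorem \ref{main}, and then $d=k$. Since $n=p+k>3k$, Proposition \ref{pencil} gives a point $O$ on at least $p$ lines of $\A$. As $Z\ne\emptyset$, exactly one rational line through $O$ is not in $\A$. This line contains all $p-k$ points of $Z$. So the remaining $k$ lines of $\A$ meet it in distinct points. This is the dual of the assertion.
\end{proof}

We expect that the restriction on $q$ is an artifact of the proof.

\begin{conj}
Theorem \ref{main} holds for all prime powers $q$ and all $k\ge2$.
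\end{conj}

\section{Sets without $p$ collinear points}

Here we apply Propositions \ref{key} and \ref{pencil} to sets which need not be extremal.

\begin{proof}[Proof of Theorem \ref{gap}]
Assume first that $4z\le(u+2)^2$ and $n>3d$. Let $O$ be the point given by Proposition \ref{pencil}, and use the notation of Lemma \ref{pencilcount}. Since no $p$ lines of $\A$ are concurrent, $\rho\ge2$. Also $t\le d<n/3<p/2$. Each of the $\rho$ rational lines through $O$ outside $\A$ contains at least $p-t>0$ points of $Z$. Hence $|N(B)|\le c'$. If $\rho\le\sqrt p$, then
$$
c'\le t^2\le(k+\sqrt p)^2\le2k^2+2p .
$$
If $\rho>\sqrt p$, then $p/c'\ge\rho/t-\rho/p\ge\rho/(2t)$, so
$$
c'\le\frac{2pt}{\rho}\le2p+2k\sqrt p\le k^2+3p .
$$

In the remaining cases, put $s:=u+2=p+1-k$ and $\gamma:=(p-2k+3)/3$. Note that $\gamma\le s/2$. If $4z>s^2$, then $z\ge\gamma(s-\gamma)$. If $4z\le s^2$ and $n\le3d$, then $\gamma\le a+1\le s/2$, and Proposition \ref{key} again gives
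$$
z\ge(a+1)(s-a-1)\ge\gamma(s-\gamma).
$$
Since $k\le p/4$, in both cases
$$
z\ge\frac{(p-2k+3)(2p-k)}{9}\ge\frac{7p(p+6)}{72}\ge\frac{7(p+1)^2}{72}.
$$
Lemma \ref{variance} yields $c+p\le72p/7$, and so $|N(B)|=c-n<9p$. This proves the upper bound.

For the lower bounds, first take $p-1$ rational lines through a point $O$, and let $\ell_1,\ell_2$ be the two remaining rational lines through $O$. Add $k+1$ rational lines not through $O$, which meet each $\ell_i$ in $k+1$ distinct points. Then $Z\neq\emptyset$, and $\C\setminus\A$ consists of $(k+1)^2-(k+1)=k(k+1)$ lines.

Second, in the original plane, take the graph of $x\mapsto x^{(p+1)/2}$ on $\F_p$. This classical example determines exactly $(p+3)/2$ directions, see \cite{LS}. Let $B$ consist of the graph and $k$ of these directions. Each of the $(p-1)/2$ undetermined directions is a nucleus, and each determined direction outside $B$ lies on an external line. Neither example has $p$ collinear points.
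\end{proof}

\section{Examples and reflection arrangements}

For larger $k$, there are many sets of pencil type besides those in Corollary \ref{explicit}. Let $U$ be a set of $q$ points in the affine plane. Let $D$ be a set of $k+1\le q$ points at infinity which contains all directions determined by $U$. Then $U\cup D$ is a blocking set. The lines meeting it only in a given point $P\in U$ are the $q-k$ lines through $P$ with direction outside $D$. Hence $(U\cup D)\setminus\{P\}$ is of pencil type.

Sets of conic type are dual to covers of the complement of a conic by $3(q-1)/2$ lines disjoint from its rational points. Small examples of such covers are known, see \cite{BBS}. The three irreducible Coxeter arrangements of rank three give the following ones.
$$
\begin{array}{c|c|c|c|c|c}
\text{type}&q&k&|B|&|N(B)|&\text{exponents}\\ \hline
A_3&5&1&6&4&(1,2,3)\\
B_3&7&2&9&12&(1,3,5)\\
H_3&11&4&15&40&(1,5,9)
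\end{array}
$$

For $A_3$ take the lines $x_i=\pm x_j$ over $\F_5$. For $B_3$ take the lines $x_i=\pm x_j$ and $x_i=0$ over $\F_7$. In both cases one checks directly that $Z$ is the set of rational points of the conic $x_1^2+x_2^2+x_3^2=0$.

The group of type $H_3$ has a reflection representation over $\F_{11}$, because $5$ is a square modulo $11$. Its order is prime to $11$, so the intersection lattice of the mirrors is the same as over the real numbers. Its characteristic polynomial is $(t-1)(t-5)(t-9)$, and so $z=(11-5)(11-9)=12$. The six subgroups of order five each fix two rational points of the invariant conic. The stabilizer of such a point in the projective group $A_5$ is cyclic, and hence has order five. So these twelve points are distinct and lie on no mirror. Thus $Z$ is the set of rational points of the conic.

The last example has $k=4$. It shows that the conic type cannot be omitted from Theorem \ref{main}, and that the condition $k\ne(p-3)/2$ is needed in Corollary \ref{explicit}.

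\end{document}
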